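# A short proof of exponential decay of correlations in area-tilted line ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and Winstein proved that non-intersecting Brownian lines above a wall, with area tilts growing geometrically at a sufficiently large ratio $\lambda$, have exponentially decaying correlations and a spectral gap that is uniform in the number of lines. We give a short variational proof that works for every $\lambda>1$ and has explicit constants. The main observation is that a harmonic trap of frequency $\omega$ creates a gap of at least $\omega$, while it moves the two lowest eigenvalues by only $O(\omega^2)$.

## 1. Introduction

### The model

Fix $\lambda>1$ and put $a_i=2\lambda^{i-1}$. For $n\ge1$ let
$$K=\{x\in\mathbb R^n: x_1>\dots>x_n>0\},\qquad V(x)=\sum_{i=1}^n a_ix_i .$$
Give a continuous path $Z:[\ell,r]\to\mathbb R^n$ the weight
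$$w(Z)=\mathbf 1\{Z(s)\in K\text{ for all }s\}\,\exp\Big(-\int_\ell^r V(Z(s))\,ds\Big).$$

Reweight by $w$ a Brownian bridge on $[-T,T]$ with endpoints in $K$. Sending the endpoints to $0$ and then $T\to\infty$ gives the stationary $n$-line ensemble $X_n=(X_n^1,\dots,X_n^n)$. Sending $n\to\infty$ then gives the stationary $\lambda$-tilted line ensemble $X_\infty$. Caputo, Ioffe and Wachtel [5, 6] introduced the model and proved that these weak limits exist. By [4, Theorem 3.7], $X_\infty$ is the ensemble defined axiomatically in [9].

### Previous results

Dembo, Lubetzky and Zeitouni [7] showed that $X_n$ has a positive spectral gap for each fixed $n$, with no control as $n\to\infty$. For every $\lambda>1$, Caputo and Ganguly [4] proved
$$|\operatorname{Cov}(X_\infty^1(0),X_\infty^1(t))|\le C\exp\big(-c(\log t)^{3/7}\big).$$

Ganguly and Winstein [9, Theorems 1.7 and 1.8] proved that there are $\lambda_0>1$ and $C,\gamma>0$ such that, for all $\lambda\ge\lambda_0$ and $n\le\infty$,
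$$0\le \operatorname{Cov}(X_n^i(0),X_n^j(t))\le Ce^{-\gamma t}\lambda^{-(i+j-2)/3}.$$
They deduced a spectral gap that is uniform in $n$. Their proof, the only one we know of, couples two ensembles at random times when all their lines are in reversed order. It finds these times by embedding supercritical branching processes, and it relies on tail bounds, coming-down estimates and a concentration bound for the top line. They left the case of general $\lambda>1$ open.

### The result

**Theorem.** *Let $\lambda>1$, and set*
$$q=\lambda^{-1/3},\qquad D=\frac4{(1-q)^2},\qquad \gamma=\frac{(1-q)^5}{64}.$$

*(a) For every finite $n$, the generator of $X_n$ has spectral gap at least $\gamma$.*

*(b) Let $n\le\infty$ and $t>0$. If $F$ and $G$ are square-integrable functions of $(X_n(s))_{s\le0}$ and $(X_n(s))_{s\ge t}$ respectively, then*
$$|\operatorname{Cov}(F,G)|\le e^{-\gamma t}\sqrt{\operatorname{Var}F\,\operatorname{Var}G}.$$

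*(c) For every $n\le\infty$, all line indices $i,j$ and all $t>0$,*
$$0\le \operatorname{Cov}(X_n^i(0),X_n^j(t))\le D^2e^{-\gamma t}\lambda^{-(i+j-2)/3}.$$

As $\lambda$ increases, $D$ decreases and $\gamma$ increases. So (c) and (a) contain both theorems of [9], with any choice of $\lambda_0>1$. The proof, the range of $\lambda$, the explicit constants and the mixing bound (b) for $X_\infty$ are new. We do not claim that the exponent $5$ is sharp: a heuristic in [9] suggests a rate of order $(\lambda-1)^{1/3}$ as $\lambda\downarrow1$.

### The method

We prove the gap first. It is the difference between the two lowest eigenvalues of $-\frac12\Delta+V$ on $K$.

1. A trial function that adds one line on top of the others shows that low-energy eigenfunctions have second moments bounded uniformly in $n$ (Section 3).
2. Adding $\frac12\omega^2|x|^2$ to $V$ therefore raises their energies by $O(\omega^2)$. Since $K$ and $V$ are convex, the new operator has gap at least $\omega$. Taking $\omega$ small shows that the original operator already had a gap (Section 4).

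From the literature on line ensembles we use only the construction above and the description of $X_n$ as a diffusion. We use no estimate from it, and no result of [9].

The induction on the number of lines in step 1 is a variational counterpart of the recursion in [5]. Passing from an energy bound to a moment bound is a standard device from Agmon's method [1]. The gap in a harmonic trap is due to Brascamp and Lieb [3], and we include a proof. Step 2 is an elementary substitute for the Kannan–Lovász–Simonovits and Bobkov bounds on Poincaré constants by second moments [10, 2], which we do not use. A different comparison with a Gaussian appears in Milman's approach to such bounds [12].

## 2. Standard facts

All functions are real, and $\|\cdot\|$ is the $L^2$ norm for Lebesgue measure.

**The operators.** For $\omega\ge0$ let $H_\omega=-\frac12\Delta+V+\frac12\omega^2|x|^2$ on $L^2(K)$, with Dirichlet boundary conditions. Its quadratic form is
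$$Q_\omega(u)=\int_K \Big(\tfrac12|\nabla u|^2+\big(V+\tfrac12\omega^2|x|^2\big)u^2\Big).$$
The form domain consists of the $u\in H_0^1(K)$ for which this is finite, and $C_c^\infty(K)$ is dense in it. The potential tends to infinity as $|x|\to\infty$ in $K$. Hence the spectrum consists of eigenvalues $E_0(\omega)<E_1(\omega)\le\cdots$, and the ground state is smooth and positive in $K$. When $\omega=0$ we write $H,Q,E_0,E_1$, and we let $\varphi_0,\varphi_1$ be orthonormal eigenfunctions for $E_0,E_1$.

If $H_\omega\varphi=E\varphi$ and $f$ is bounded and Lipschitz, then
$$Q_\omega(f\varphi)-E\|f\varphi\|^2=\tfrac12\int|\nabla f|^2\varphi^2. \tag{1}$$
This follows from the identity $|\nabla(f\varphi)|^2=\nabla\varphi\cdot\nabla(f^2\varphi)+|\nabla f|^2\varphi^2$.

**The diffusion.** For finite $n$, $X_n$ is the stationary Markov process with one-time law $\varphi_0^2\,dx$ and semigroup
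$$P_tf=\varphi_0^{-1}e^{-t(H-E_0)}(\varphi_0f).$$
See [7, Sections 1 and 2.1] or [4, Section 2.2]. In particular, the spectral gap of its generator is $E_1-E_0$.

**Two classical inequalities.**

- *Prékopa* [14]. If $p(x,y)\ge0$ is log-concave on $\mathbb R^k\times\mathbb R^m$, then $x\mapsto\int p(x,y)\,dy$ is log-concave.
- *FKG* [8, 11]. Suppose a probability density $p$ on $\mathbb R^m$ satisfies the lattice condition $p(x\vee y)\,p(x\wedge y)\ge p(x)p(y)$ for all $x,y$. Then any two bounded, measurable, coordinatewise increasing functions have nonnegative covariance under $p$.

**Discretizing time.** To apply these inequalities, take partitions $\ell=s_0<\dots<s_N=r$ with mesh tending to $0$, and set
$$w_N(Z)=\prod_{m=1}^N\mathbf 1_K(Z(s_m))\,e^{-(s_m-s_{m-1})V(Z(s_m))}\in[0,1].$$
If $Z$ is a Brownian bridge with endpoints in $K$, or an Ornstein–Uhlenbeck process started in $K$, then
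$$w_N(Z)\to w(Z)\quad\text{almost surely}. \tag{2}$$
Indeed, the minima over $[\ell,r]$ of $Z^n$ and of each $Z^i-Z^{i+1}$ are almost surely nonzero. So the path either stays in $K$ or spends a time interval outside $K$.

## 3. Confinement

In this section and the next, $n$ is finite.

**Lemma 1.** *Let $B=\frac52(1-q)^{-2}$. For $1\le k\le n$ and $u$ in the form domain of $H$,*
$$Q(u)-E_0\|u\|^2\ \ge\ \int\big(a_kx_k-Ba_k^{2/3}\big)u^2 .$$

*Proof.* Consider the system made of the lines $k,\dots,n$ alone. Its domain and quadratic form are
$$K_k=\{x_k>\dots>x_n>0\},\qquad Q^{(k)}(u)=\int_{K_k}\sum_{i=k}^n\Big(\tfrac12(\partial_iu)^2+a_ix_iu^2\Big).$$
Let $e_k$ be its lowest Dirichlet eigenvalue, so that $e_1=E_0$. Put $e_{n+1}=0$.

For $j\le k\le n$ we have
$$Q^{(j)}(u)\ge\int_{K_j}(a_kx_k+e_{k+1})u^2 . \tag{3}$$
To see this for $u\in C_c^\infty(K_j)$, freeze $x_j,\dots,x_k$, bound the terms with $i>k$ using the definition of $e_{k+1}$, keep $a_kx_ku^2$, and discard the remaining nonnegative terms. The general case follows by density. By (3) with $j=1$, it suffices to prove that $e_1-e_{k+1}\le Ba_k^{2/3}$.

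Let $d_k=e_k-e_{k+1}$ be the cost of adding line $k$. The function $\chi(s)=2a_k^{1/2}s\exp(-a_k^{1/3}s)$ on $(0,\infty)$ satisfies
$$\int\chi^2=1,\qquad\int\chi\chi'=0,\qquad\int(\chi')^2=a_k^{2/3},\qquad\int s\chi^2=\tfrac32a_k^{-1/3}.$$
For $k=n$ this gives $d_n\le Q^{(n)}(\chi)=2a_n^{2/3}$.

For $k<n$, take $v\in C_c^\infty(K_{k+1})$ with $\|v\|=1$, and use the trial function
$$u=\chi(x_k-x_{k+1})\,v(x_{k+1},\dots,x_n).$$
It has norm $1$, vanishes on $\partial K_k$ and decays exponentially. We have $\partial_ku=\chi'v$ and $\partial_{k+1}u=\chi\,\partial_{k+1}v-\chi'v$. Integrating first over $s=x_k-x_{k+1}$ removes the cross term and gives
$$e_k\le Q^{(k)}(u)=Q^{(k+1)}(v)+a_k\int x_{k+1}v^2+\tfrac52a_k^{2/3}.$$
By (3) with both indices equal to $k+1$, the middle term is at most $\lambda^{-1}\big(Q^{(k+1)}(v)-e_{k+2}\big)$. Taking the infimum over $v$, we get
$$d_k\le\lambda^{-1}d_{k+1}+\tfrac52a_k^{2/3}.$$
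Since $\lambda^{-1}a_{k+1}^{2/3}=q\,a_k^{2/3}$, downward induction gives $d_k\le\frac52(1-q)^{-1}a_k^{2/3}$ for all $k$. Therefore
$$e_1-e_{k+1}=d_1+\dots+d_k\le\frac{5\,a_k^{2/3}}{2(1-q)(1-q^2)}\le Ba_k^{2/3}.\qquad\square$$

**Lemma 2.** *Suppose $H\varphi=E\varphi$, $\|\varphi\|=1$ and $E\le E_0+1$. Then*
$$\|x_k\varphi\|\le Dq^{k-1}\quad(1\le k\le n),\qquad\text{and}\qquad\int|x|^2\varphi^2\le\frac1{4\gamma}.$$

*Proof.* For $R>0$ let $f=\min(a_k^{1/3}x_k,R)$ and $\sigma=\|f\varphi\|$. Lemma 1 with $u=f\varphi$, followed by (1), gives
$$a_k^{2/3}\int(f-B)f^2\varphi^2\ \le\ Q(f\varphi)-E_0\sigma^2\ \le\ \sigma^2+\tfrac12a_k^{2/3}.$$
By Jensen's inequality and $a_k\ge1$,
$$\sigma^3\le\int f^3\varphi^2\le(B+1)\sigma^2+\tfrac12 .$$
Hence $\sigma\le B+\frac32\le D$ (if $\sigma\ge1$, divide by $\sigma^2$). Letting $R\to\infty$ gives $\|x_k\varphi\|\le Da_k^{-1/3}\le Dq^{k-1}$. Summing the squares gives
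$$\int|x|^2\varphi^2\le \frac{D^2}{1-q^2}\le\frac{16}{(1-q)^5}=\frac1{4\gamma}.\qquad\square$$

## 4. The spectral gap

**Lemma 3** (Brascamp–Lieb [3]). *For every $\omega>0$, $E_1(\omega)-E_0(\omega)\ge\omega$.*

We first use the lemma and then prove it.

**Proof of Theorem (a).** Since $\gamma<1$, we may assume $E_1\le E_0+1$. Lemma 2 then applies to both $\varphi_0$ and $\varphi_1$. Every unit vector $u$ in their span satisfies $Q(u)\le E_1$, and $u^2\le\varphi_0^2+\varphi_1^2$ pointwise by Cauchy–Schwarz. Hence $Q_\omega(u)\le E_1+\omega^2/(4\gamma)$. By Lemma 3 and the min–max principle,
$$E_0+\omega\ \le\ E_0(\omega)+\omega\ \le\ E_1(\omega)\ \le\ E_1+\frac{\omega^2}{4\gamma}.$$
Taking $\omega=2\gamma$ gives $E_1-E_0\ge\gamma$. $\square$

**Proof of Lemma 3.** Let $\psi$ be the normalized ground state of $H_\omega$, extended by zero outside $K$, and let $g(x)=e^{-\omega|x|^2/2}$. We apply Prékopa's theorem twice.

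*Step 1: $\psi/g$ is log-concave.* Let $U^x$ be the Ornstein–Uhlenbeck process on $[0,t]$ that solves $dU=dW-\omega U\,ds$ and starts from $x$, where $W$ is a Brownian motion. By Girsanov's theorem, its density with respect to Brownian motion started at $x$ is
$$e^{n\omega t/2}\,\frac{g(W_t)}{g(x)}\exp\Big(-\frac{\omega^2}2\int_0^t|W_s|^2ds\Big).$$
So the Feynman–Kac formula reads
$$(e^{-tH_\omega}g)(x)=e^{-n\omega t/2}\,g(x)\,\mathbb E\,w(U^x),\qquad x\in K.$$

We have $U^x_s=e^{-\omega s}x+U^0_s$. Since $K$ is convex and $V$ is linear, $w_N(U^x)$ is jointly log-concave in $x$ and the Gaussian vector $(U^0_{s_1},\dots,U^0_{s_N})$. By Prékopa's theorem, $x\mapsto\mathbb E\,w_N(U^x)$ is log-concave. By (2) and bounded convergence, so is $x\mapsto\mathbb E\,w(U^x)$ on $K$.

As $t\to\infty$, $e^{tE_0(\omega)}e^{-tH_\omega}g$ converges in $L^2(K)$ to a positive multiple of $\psi$, and hence almost everywhere along a subsequence. Thus $\psi/g$ is an almost everywhere limit of log-concave functions on $K$. It is continuous there, so it is log-concave.

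*Step 2: a Poincaré inequality.* Let $\mu=\psi^2dx$. We show that
$$\operatorname{Var}_\mu f\le\frac1{2\omega}\int|\nabla f|^2d\mu\qquad\text{for }f\in C_c^\infty(K). \tag{4}$$
This is the usual infinitesimal form of Prékopa's theorem (see, for example, [13]). Fix $\varepsilon>0$ and put
$$\Phi(x,s)=\omega|x|^2-sf(x)+\frac{s^2}{4\omega}\big(|\nabla f(x)|^2+\varepsilon\big).$$
At $s=0$, the Hessian of $\Phi$ in the direction $(\xi,\eta)\in\mathbb R^n\times\mathbb R$ equals
$$2\omega\Big|\xi-\frac{\eta\nabla f(x)}{2\omega}\Big|^2+\frac{\varepsilon\eta^2}{2\omega}.$$
This is positive definite uniformly in $x$, and the Hessian at $(x,s)$ differs from it by $O(|s|)$, uniformly in $x$. So $\Phi$ is convex on $\mathbb R^n\times(-\delta,\delta)$ for some $\delta>0$. By Step 1 and Prékopa's theorem,
$$I(s)=\int(\psi/g)^2e^{-\Phi(x,s)}dx=\int\exp\Big(sf-\frac{s^2}{4\omega}\big(|\nabla f|^2+\varepsilon\big)\Big)d\mu$$
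is log-concave on $(-\delta,\delta)$. Hence
$$0\ge(\log I)''(0)=\operatorname{Var}_\mu f-\frac1{2\omega}\int\big(|\nabla f|^2+\varepsilon\big)d\mu,$$
and letting $\varepsilon\to0$ proves (4).

Finally, for $u\in C_c^\infty(K)$, apply (1) and (4) with $f=u/\psi$:
$$Q_\omega(u)-E_0(\omega)\|u\|^2=\tfrac12\int|\nabla f|^2d\mu\ \ge\ \omega\big(\|u\|^2-\langle u,\psi\rangle^2\big).$$
The resulting inequality extends by density to the form domain. Taking $u$ to be an eigenfunction for $E_1(\omega)$ proves the lemma. $\square$

## 5. Covariances

**Proof of Theorem (b).** First let $n$ be finite. Center $F$ and $G$, and write
$$f(X_n(0))=\mathbb E[F\mid X_n(0)],\qquad h(X_n(t))=\mathbb E[G\mid X_n(t)].$$
By (a), $P_t$ has norm at most $e^{-\gamma t}$ on the mean-zero functions in $L^2(\varphi_0^2dx)$. Conditional expectation does not increase variance, so the Markov property gives
$$|\mathbb E[FG]|=\Big|\int f\,(P_th)\,\varphi_0^2\Big|\le e^{-\gamma t}\sqrt{\operatorname{Var}F\,\operatorname{Var}G}.$$
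This inequality passes to the weak limit $n\to\infty$ when $F$ and $G$ are bounded continuous functions of finitely many lines at finitely many times. Such functions are dense in the $L^2$ spaces of the past and of the future of $X_\infty$, so (b) also holds for $n=\infty$. $\square$

**Proof of Theorem (c).** Lemma 2 with $\varphi=\varphi_0$ gives
$$\mathbb E\big[X_n^k(s)^2\big]\le D^2\lambda^{-2(k-1)/3} \tag{5}$$
for finite $n$ and all $s$. By Fatou's lemma, (5) also holds for $n=\infty$. The upper bound now follows from (b) with $F=X_n^i(0)$ and $G=X_n^j(t)$.

For the lower bound, take $n$ finite, $T>t$, and partitions of $[-T,T]$ that contain $0$ and $t$. Reweight by $w_N$ a Brownian bridge $Z$ with endpoints in $K$. The coordinates of $Z$ at the interior partition points have a joint density that is a product of three kinds of factors:

- nonnegative functions of a single coordinate;
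- factors $e^{czz'}$ with $c>0$, coming from the Gaussian increments;
- indicators $\mathbf 1\{z>z'\}$, coming from the ordering of the lines.

Each factor satisfies the lattice condition, so their product does too. With $\tau_R(z)=\min(\max(z,0),R)$, the FKG inequality gives
$$\operatorname{Cov}\big(\tau_R(Z^i(0)),\,\tau_R(Z^j(t))\big)\ge0 .$$
By (2) and bounded convergence, the same holds with $w$ in place of $w_N$. Since $\tau_R$ is bounded and continuous, the inequality survives the weak limits that define $X_n$ and $X_\infty$. Letting $R\to\infty$, which (5) justifies, gives $\operatorname{Cov}(X_n^i(0),X_n^j(t))\ge0$ for all $n\le\infty$. $\square$
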